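\documentclass[a4paper,twoside,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sliding}[theorem]{The simultaneous sliding lemma}
\newtheorem{colouring}[theorem]{The colouring lemma}
\newtheorem{retraction}[theorem]{The retraction lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{conventions}[theorem]{Conventions}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{theorem}

\def \naturals{\mathbb{N}}

\begin{document}

\pagestyle{myheadings}
\markboth{Retracts of trees by two-colouring}{Retracts of trees by two-colouring}
\title{Retracts of vertex sets of trees \\ by two-colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
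\maketitle

\begin{abstract}
Let $G$ be a group, let $T$ be a $G$-tree, and let $U$ be a $G$-retract of the
vertex set of $T$. Suppose that no vertex outside $U$ has a stabilizer which is
properly contained in one of its conjugates. Dicks and Dunwoody proved that $T$
can then be transformed, by sliding and compressing edges, into a $G$-tree with
vertex set $U$.

We give a short, self-contained proof of their theorem. In place of the two
transfinite recursions of the original argument, we colour the vertices outside
$U$ with two colours and make one simultaneous slide along a fixed subforest.
\end{abstract}

\section{Outline}

Fix a group $G$. Groups act on the left, graphs are oriented, and actions on
graphs respect the orientation, as in~\cite{DD89}. The vertex set and edge set
of a graph $X$ are denoted $VX$ and $EX$.

\begin{definitions}
A $G$-subset $U$ of a $G$-set $V$ is a {\it $G$-retract} of $V$ if the
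stabilizer of each element of $V$ fixes some element of $U$. A
{\it $G$-retraction} is a $G$-map $V \to U$ which restricts to the identity
on~$U$.

A $G$-set $X$ has {\it $G$-conjugate-incomparable stabilizers} if
$G_x \le G_{gx}$ implies $G_x = G_{gx}$, for all $x \in X$ and $g \in G$.
\hfill\qed
\end{definitions}

Our purpose is to simplify the proof of the following result of Dicks and
Dunwoody. The operations it mentions are recalled in
Definitions~\ref{defs:operations}.

\begin{theorem}[{\cite[Theorem~4.6]{DD07}}]\label{thm:DD}
Let $U$ be a $G$-retract of the vertex set of a $G$-tree $T$, and assume that
$ET$ or $VT-U$ has $G$-conjugate-incomparable stabilizers. Then a transfinite
sequence of $G$-equivariant sliding operations, followed by one $G$-equivariant
compressing operation, transforms $T$ into a $G$-tree $T'$ with $VT' = U$.
Moreover, $ET'$ is a $G$-subset of $ET$, and the $G$-sets $ET-ET'$ and $VT-U$
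are isomorphic.
\end{theorem}

The case of finite edge stabilizers is used in~\cite[Sections~5 and~6]{DD07} to
extend the almost stability theorem~\cite[Theorem~III.8.5]{DD89} to retracts,
and~\cite[Section~7]{DD07} shows that some hypothesis on stabilizers is needed.
The proof of the almost stability theorem has since been simplified by
Dicks~\cite{Dicks18}, but the only earlier proof of Theorem~\ref{thm:DD} that
we know is the original one.

That proof builds a filtration of $T$ by transfinite recursion. A second
transfinite recursion removes the `problematic' vertices level by level. Each
of its steps iterates a procedure which changes the tree and its paths, and
which has to preserve the filtration. A descent argument then shows that the
resulting tree can be compressed to~$U$.

Here, all the paths are chosen once, in the given tree. Each vertex $w$ outside
$U$ receives a shortest $G_w$-fixed path to $U$, and the first edges of these
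paths are the edges that will be compressed. The one obstacle is that, on
following such edges, we may never arrive in~$U$. We therefore colour the
vertices outside $U$ red and blue, in such a way that one cannot pass for ever
from a vertex to a vertex of the same colour further along its path. We then
slide the first edges of the red vertices, along the forest formed by all the
other edges. Since this forest never moves, the new tree can be written down at
once, and limit ordinals need no separate argument.

Several ingredients come from~\cite[Sections~3 and~4]{DD07}: the plan of
sliding and then compressing, the use of first edges of shortest fixed paths,
and the comparison of vertices by stabilizer and then by path length. The
levels behind our colouring imitate the filtration in~\cite{DD07}, where a path
also climbs at most one level. What is new is the use of a colouring and the
direct choice of new terminal vertices in Lemma~\ref{lem:target}.

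Section~\ref{sec:operations} describes the operations, and
Section~\ref{sec:colourings} the colouring. In Section~\ref{sec:main} we prove
Theorem~\ref{thm:DD}, assuming no result of~\cite{DD07}. In
Section~\ref{sec:example}, which is not needed for the proof, we carry out the
construction in an example.

\section{Operations along a subforest}\label{sec:operations}

We write a graph as $(V,E,\iota,\tau)$, where $\iota e$ and $\tau e$ are the
initial and terminal vertices of the edge~$e$. In a $G$-tree, a subgroup which
fixes two vertices fixes every vertex and edge of the geodesic between them.

\begin{definition}
Let $X$ be a graph and let $F$ be a subforest with $VF = VX$. The graph $X/F$
has the components of $F$ as its vertices, $EX - EF$ as its edge set, and the
induced incidence maps. It is a standard fact that
\begin{equation}\label{eq:contract}
\text{$X$ is a tree if and only if $X/F$ is a tree.}
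\end{equation}
Indeed, one graph is connected if and only if the other is. A cycle of $X/F$
becomes a cycle of $X$ when geodesics of $F$ are inserted. A cycle of $X$
cannot lie in $F$, and so it maps to a closed path of positive length in $X/F$
with no repeated edge.
\hfill\qed
\end{definition}

The next definitions are those of~\cite[Section~2]{DD07}. For sliding, see also
Rips and Sela~\cite[p.~59]{RipsSela97} and
Forester~\cite[Section~3.6]{Forester02}.

\begin{definitions}\label{defs:operations}
Let $T = (V,E,\iota,\tau)$ be a $G$-tree.

Let $D$ be a $G$-subforest with vertex set $V$, each component of which has a
{\it sink}, that is, a vertex towards which all the edges of that component
point. On identifying each component with its sink, $T/D$ becomes a $G$-graph
whose vertices are the sinks, and it is a tree by~\eqref{eq:contract}. The
passage from $T$ to $T/D$, possibly preceded by a $G$-equivariant reorientation
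of $T$, is a {\it $G$-equivariant compressing operation}.

Let $e$ and $f$ be edges with $\tau e = \iota f$, $G_e \le G_f$ and
$Ge \ne Gf$. A {\it $G$-equivariant sliding operation} changes the terminal
vertex of $ge$ to $\tau(gf)$, for every $g \in G$. Either of $Ge$ and $Gf$ may
be reoriented beforehand, provided that it is reoriented back afterwards.

A {\it transfinite sequence} of sliding operations is a family of $G$-trees
$(T_\beta \mid \beta \le \kappa)$, indexed by ordinals, in which each
$T_{\beta+1}$ arises from $T_\beta$ by one such operation. At a limit ordinal
$\beta$, each edge is required to have the same initial and terminal vertices
in $T_\beta$ as in $T_\alpha$ for all sufficiently large $\alpha < \beta$.
\hfill\qed
\end{definitions}

Sliding many edges along a stationary subgraph is a known device in the theory
of Borel graphs; see Miller and Tserunyan~\cite[Definition~3.6]{MT17}. We need
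the following equivariant form.

\begin{sliding}\label{lem:sliding}
Let $T = (V,E,\iota,\tau)$ be a $G$-tree, and let $F$ be a $G$-subforest with
vertex set $V$. Let $\tau' \colon E \to V$ be a $G$-map which agrees with
$\tau$ on $EF$, and suppose that $\tau' e$ and $\tau e$ lie in the same
component of $F$ for every $e \in E$.

Then $(V,E,\iota,\tau')$ is a $G$-tree, and it is obtained from $T$ by a
transfinite sequence of $G$-equivariant sliding operations.
\end{sliding}

\begin{proof}
Let $e \in E - EF$. Since $G_e$ fixes $\tau e$ and $\tau' e$, it fixes the
geodesic in $F$ between them, and this geodesic has no edge in $Ge$. Hence
finitely many sliding operations along edges of $F$ carry the terminal vertex
of each $ge$ from $\tau(ge)$ to $\tau'(ge)$.

Do this for the orbits of $E-EF$ one after another, in any well-order. Each
edge moves only finitely often, so the graphs at the limit stages are defined.
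Every graph $X$ which occurs, including the final graph $(V,E,\iota,\tau')$,
contains $F$ and satisfies $X/F = T/F$. By~\eqref{eq:contract}, $X$ is a tree.
\end{proof}

\section{Colourings}\label{sec:colourings}

\begin{definition}
Let $\to$ be a binary relation on a set $X$. A {\it chain} is a finite or
infinite sequence $x_0 \to x_1 \to \cdots$ in $X$. Its {\it length} is its
number of arrows, which may be zero. When the elements of $X$ are coloured red
and blue, a chain is {\it red} if all its terms are red, {\it blue} if all its
terms are blue, and {\it monochromatic} in either case.
\hfill\qed
\end{definition}

The proof below combines two familiar ideas. One is a splitting into countable
pieces, in the spirit of Kaplansky~\cite{Kaplansky58}. The other is to
alternate according to the distance from a base point;
compare~\cite[Theorem~6.2]{BIPPP16}, on orientations of graphs.

\begin{colouring}\label{lem:colouring}
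Let $\to$ be a binary relation on a set $X$ such that $\{y \mid x \to y\}$ is
finite for each $x \in X$. Then $X$ can be coloured red and blue so that every
monochromatic chain has only finitely many distinct terms.
\end{colouring}

\begin{proof}
Well-order $X$. For $x \in X$, let $a(x)$ be the least element from which there
is a chain to $x$, and let $n(x)$ be the least length of a chain from $a(x)$
to~$x$. Colour $x$ red if $n(x)$ is even, and blue if $n(x)$ is odd.

Let $x_0 \to x_1 \to \cdots$ be an infinite monochromatic chain. Then
$a(x_{i+1}) \le a(x_i)$ for all~$i$. After discarding finitely many terms, we
may assume that all the $a(x_i)$ are equal to one element $a$. Now
$n(x_{i+1}) \le n(x_i)+1$, and hence, by parity, $n(x_{i+1}) \le n(x_i)$. Thus
each $x_i$ is reached from $a$ by a chain of length at most $n(x_0)$, and there
are only finitely many such chains.
\end{proof}

\section{The main result}\label{sec:main}

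We now fix the data of Theorem~\ref{thm:DD}.

\begin{hypotheses}\label{hyp:main}
Let $T = (V,E,\iota,\tau)$ be a $G$-tree, and let $U$ be a $G$-retract of $V$
whose complement $W := V-U$ has $G$-conjugate-incomparable stabilizers.
\hfill\qed
\end{hypotheses}

\begin{definitions}
Assume Hypotheses~\ref{hyp:main}.

For each $w \in W$, let $p(w)$ be a geodesic from $w$ to a $G_w$-fixed element
of $U$, of the least possible length $d(w)$. As $G_w$ fixes $p(w)$, we can make
the choice for one $w$ in each orbit and put $p(gw) = gp(w)$. The first edge of
$p(w)$ is called the {\it distinguished edge} of $w$, and is denoted~$e_w$.

For $w, v \in W$, we write $w \to v$ if $v$ is a vertex of $p(w)$ other
than~$w$. This relation is $G$-invariant.
\hfill\qed
\end{definitions}

The hypothesis on stabilizers enters only through the next lemma.

\begin{lemma}\label{lem:acyclic}
Under Hypotheses~$\ref{hyp:main}$, no two terms of a chain in $W$ lie in the
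same $G$-orbit.
\end{lemma}

\begin{proof}
If $w \to v$, then $G_w \le G_v$. If moreover $G_w = G_v$, then $G_v$ fixes the
last vertex of $p(w)$, and so $d(v) < d(w)$.

Suppose that $w_0 \to \cdots \to w_n$, with $n \ge 1$ and $w_n \in Gw_0$. Then
$G_{w_0} \le \cdots \le G_{w_n}$, and these groups are all equal, by
hypothesis. Hence $d(w_n) < d(w_0)$. This is impossible, since $d$ is constant
on orbits.
\end{proof}

\begin{conventions}\label{conv:main}
Assume Hypotheses~\ref{hyp:main}.

The $G$-map $w \mapsto e_w$ is injective, because $e_w = e_v$ with $w \ne v$
would give a chain $w \to v \to w$. We may therefore reorient the distinguished
edges, $G$-equivariantly, so that $\iota e_w = w$ for all $w \in W$. This is
harmless: sliding operations do not depend on the orientation, and the
reorientation can be counted as part of the final compressing operation.

On the set of orbits $G \backslash W$, put $Gw \to Gv$ whenever $w \to v$. Only
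finitely many arrows leave $Gw$, since $p(w)$ is finite. Colour
$G \backslash W$ by Lemma~\ref{lem:colouring}, and give each element of $W$ the
colour of its orbit. By Lemma~\ref{lem:acyclic},
\begin{equation}\label{eq:finite}
\text{$W$ contains no infinite monochromatic chain.}
\end{equation}

Let $R$ be the $G$-set of red vertices, and let $F$ be the $G$-subforest
obtained from $T$ by deleting the edges $e_w$ with $w \in R$.
\hfill\qed
\end{conventions}

\begin{lemma}\label{lem:target}
With Conventions~$\ref{conv:main}$, there is a $G$-map $R \to V$,
$w \mapsto w^*$, such that the following hold for each $w \in R$.
\begin{enumerate}[\normalfont(i)]
\item The vertices $w^*$ and $\tau e_w$ lie in the same component of $F$.
\item Either $w^* \in U$, or there is a red chain of positive length from $w$
to $w^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are $G$-invariant. It therefore suffices to find, for one $w$
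in each orbit of $R$, a $G_w$-fixed vertex $w^*$ which satisfies them.

Let $K$ be the component of $F$ containing $\tau e_w$. Starting at $w$, extend
a chain within the set $\{x \in R \mid \tau e_x \in K\}$ for as long as
possible. By~\eqref{eq:finite}, the chain stops at some vertex $v$, possibly
$w$ itself. The second vertex of $p(v)$ is $\tau e_v$, which lies in~$K$. Let
$w^*$ be the last vertex of $p(v)$ which lies in~$K$. Then (i) holds, and
$G_w \le G_v \le G_{w^*}$.

Suppose that $w^* \notin U$. Then $p(v)$ continues beyond $w^*$, along an edge
which leaves~$K$. This edge is not in $F$, so it equals $e_x$ for some
$x \in R$. It is not the first edge of $p(v)$, so $x \ne v$, and hence
$v \to x$. Since our chain cannot be extended, $\tau e_x \notin K$. Therefore
$w^* = \iota e_x = x$, and appending $x$ to our chain proves~(ii).
\end{proof}

We can now prove Theorem~\ref{thm:DD}, together with a description of~$T'$.

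\begin{theorem}\label{thm:main}
Let $T = (V,E,\iota,\tau)$ be a $G$-tree, and let $U$ be a $G$-retract of~$V$.
Assume that $E$ or $W := V-U$ has $G$-conjugate-incomparable stabilizers.

Then there exist a $G$-subset $E'$ of $E$, with $E - E' \simeq W$ as $G$-sets,
and a $G$-retraction $\phi \colon V \to U$, such that
$$T' := (U,\, E',\, \phi \circ \iota|_{E'},\, \phi \circ \tau|_{E'})$$
is a $G$-tree. It is obtained from $T$ by a transfinite sequence of
$G$-equivariant sliding operations followed by one $G$-equivariant compressing
operation.
\end{theorem}

\begin{proof}
Each $w \in W$ has the same stabilizer as the first edge of any geodesic from
$w$ to a $G_w$-fixed element of~$U$. Thus Hypotheses~\ref{hyp:main} hold in
both cases, and we adopt Conventions~\ref{conv:main}. Put
$E' := E - \{e_w \mid w \in W\}$. Then $w \mapsto e_w$ is an isomorphism of
$G$-sets from $W$ to $E - E'$.

Define a $G$-map $\tau' \colon E \to V$ by $\tau' e_w := w^*$ for $w \in R$,
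and $\tau' e := \tau e$ for $e \in EF$. By Lemmas~\ref{lem:target}(i)
and~\ref{lem:sliding}, $T^* := (V,E,\iota,\tau')$ is a $G$-tree obtained from
$T$ by a transfinite sequence of $G$-equivariant sliding operations.

Start at any $v \in V$ and follow distinguished edges in $T^*$, passing from
$w$ to $\tau' e_w$ as long as the current vertex $w$ lies in~$W$. Suppose that
this walk never reaches~$U$. If all its vertices are blue, then they form an
infinite blue chain. If one of them is red, then, by
Lemma~\ref{lem:target}(ii), each later vertex is red and is reached from its
predecessor by a red chain of positive length; these chains concatenate to an
infinite red chain. Both cases contradict~\eqref{eq:finite}. Hence the walk
ends at some $\phi(v) \in U$, and this defines a $G$-retraction
$\phi \colon V \to U$.

Let $D$ be the $G$-subforest of $T^*$ consisting of $V$ and the distinguished
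edges. The map $\phi$ takes the same value at the two ends of each edge of $D$,
and $e_w$ is the first edge of a directed path in $D$ from $w$ to $\phi(w)$.
Thus the component of $D$ containing a vertex $v$ has $\phi(v)$ as its sink.
Compressing $D$ gives the $G$-tree $T^*/D$, and this is $T'$, because $\tau'$
agrees with $\tau$ on~$E'$.
\end{proof}

A finite subgroup is not properly contained in any of its conjugates. Hence we
recover the form of the theorem which is applied in~\cite{DD07}.

\begin{retraction}[{\cite[4.7]{DD07}}]
The class of vertex sets of $G$-trees with finite edge stabilizers contains
every $G$-retract of each of its members.
\hfill\qed
\end{retraction}

\section{An example}\label{sec:example}

The following shows what goes wrong if none, or all, of the distinguished edges
are slid along their paths.

\begin{example}
Let $G$ be the union of a strictly increasing sequence of finite groups $H_i$,
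$i \in \naturals = \{0,1,2,\ldots\}$. Form a tree of groups with vertices
$w_i$ and $u_i$, with an edge $e_i$ from $w_i$ to $w_{i+1}$, and with an edge
$f_i$ from $w_{i+2}$ to $u_i$. Each of $w_i$, $u_i$, $e_i$, $f_i$ carries the
group $H_i$, and all the edge maps are inclusions. The fundamental group
is~$G$. Let $T$ be the Bass--Serre tree, which contains the given tree as a
fundamental domain, and let $U = \bigcup_i Gu_i$.

Since $H_i$ fixes no element of $Gu_j$ with $j < i$, we may take $p(w_i)$ to be
the path with edges $e_i, e_{i+1}, f_i$. The distinguished edges
$e_0, e_1, e_2, \ldots$ form a directed ray, so their component has no sink. We
could slide $\tau e_i$ all the way to $u_i$, for $i = 0,1,2,\ldots$ in turn.
But the limit graph is then disconnected, since every edge of its quotient by
$G$ joins two vertices whose indices have the same parity.

Now order the orbits $Gw_i$ by their indices. In Lemma~\ref{lem:colouring} we
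get $n(Gw_i) = \lceil i/2 \rceil$, so the red orbits are those of $w_{4k}$ and
$w_{4k+3}$, $k \in \naturals$. Lemma~\ref{lem:target} gives
$w_{4k}^* = u_{4k}$ and $w_{4k+3}^* = w_{4k+4}$. Thus only the orbits $Ge_{4k}$
move, and $\phi(w_i) = u_{4\lceil i/4 \rceil}$. In the $G$-tree $T'$, the edge
$f_i$ runs from $u_{4\lceil (i+2)/4 \rceil}$ to~$u_i$.
\hfill\qed
\end{example}

\begin{thebibliography}{8}

\bibitem{BIPPP16}
Taras Banakh, Adam Idzik, Oleg Pikhurko, Igor Protasov and Krzysztof Pszczo{\l}a,
\newblock {\em Isometric copies of directed trees in orientations of graphs\/},
\newblock arXiv:1606.01973.

\bibitem{Dicks18}
Warren Dicks,
\newblock {\em An improved proof of the Almost Stability Theorem\/},
\newblock arXiv:1811.00913.

\bibitem{DD89}
Warren Dicks and M.~J. Dunwoody,
\newblock {\em Groups acting on graphs\/},
\newblock Cambridge Stud.\ Adv.\ Math.~\textbf{17}, CUP, Cambridge, 1989.

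\bibitem{DD07}
Warren Dicks and M.~J. Dunwoody,
\newblock {\em Retracts of vertex sets of trees and the almost stability theorem\/},
\newblock J.\ Group Theory \textbf{10}(2007), 703--721.
\newblock Numbering as in arXiv:math/0510151.

\bibitem{Forester02}
Max Forester,
\newblock {\em Deformation and rigidity of simplicial group actions on trees\/},
\newblock Geom.\ Topol.\ \textbf{6}(2002), 219--267.

\bibitem{Kaplansky58}
Irving Kaplansky,
\newblock {\em Projective modules\/},
\newblock Ann.\ Math.\ \textbf{68}(1958), 372--377.

\bibitem{MT17}
Benjamin D. Miller and Anush Tserunyan,
\newblock {\em Edge sliding and ergodic hyperfinite decomposition\/},
\newblock arXiv:1704.06019.

\bibitem{RipsSela97}
E.\ Rips and Z.\ Sela,
\newblock {\em Cyclic splittings of finitely presented groups and the canonical
JSJ decomposition\/},
\newblock Ann.\ Math.\ \textbf{146}(1997), 53--109.

\end{thebibliography}

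\end{document}
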